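\documentclass[12pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[sort]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\one}[1]{\mathbbm{1}(#1)}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\sign}{sign}

\title{Identification, estimation and testing of forecast directives without a specification model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference on the functional that a point forecaster reports has relied on parametric models, so that a rejection of forecast optimality can always be blamed on the model. We treat the nonparametric class of monotone directives, which contains the quantiles and every continuous, monotone, elicitable functional that reports a sure outcome as it is. Subject to a normalization, forecasts are either optimal under some such directive, or a single revision improves them under all of the directives at once. The directive is point identified as soon as the predictive distributions vary, however slightly, in location, scale and skewness. One convex program yields an estimator and a test of optimality whose level is guaranteed at every sample size, under arbitrary dependence and nonstationarity. For time series of length $T$ with bounded conditional densities, both attain the minimax rate for the moment conditions. This rate is exactly $T^{-1/2}(\log T)^{3/4}$, and it is $T^{-1/(k+2)}$ if the directive depends on $k\ge1$ state variables. Without monotonicity, or without the normalization, optimality cannot be tested.
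\end{abstract}

\noindent\textbf{\textit{Keywords---}} elicitable functional, generalized method of moments, identification function, minimax rate, optimality of point forecasts, unknown loss, upright matching

\section{Introduction}

Most forecasts reach their users as single numbers. Such a number summarizes a predictive distribution that the forecaster keeps private, and its quality cannot be judged without knowing which summary was intended \citep{Gneiting2011}. Forecasts that look badly biased when read as means may be flawless when read as quantiles. Anyone who holds a record of forecasts and outcomes therefore faces two questions. Is there any directive under which the forecasts are optimal? If so, which one?

The available answers are largely parametric. \citet{Elliott2005} estimate the asymmetry of a power loss, and \citet{Patton2007} fit splines with a few nodes. \citet{Schmidt2021}, whose work is our starting point, argue that the functional is the proper target of inference, and they develop generalized method of moments (GMM) procedures for quantiles and expectiles whose level follows a parametric specification model. \citet{Dimitriadis2019} consider combinations of mean, median and mode. In each case a rejection concerns the forecaster and the model jointly. Tests that avoid a model for the loss restrict the data-generating process instead \citep{Patton2007,Naghi2014}. \citet{Lieli2013} study nonparametric recovery of the loss at the population level and find that it calls for a great deal of variation in the predictive distributions. \citet{Chernozhukov2023} give a general asymptotic theory for shape-constrained moment models with independent data, and \citet{Casgrain2024} give finite-sample tests for time series when the functional is known.

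In this paper we answer both questions for the whole class of monotone directives. We characterize the empirical content of optimality and show that three local directions of variation identify the directive. We then construct an estimator and a test, and prove that they attain the minimax rate, including its logarithmic factor. To our knowledge, no test of optimality under a nonparametrically unknown directive with finite-sample validity has been available, nor has any minimax rate for the problem. Without state variables, the cost of discarding the parametric model turns out to be a factor of only $(\log T)^{3/4}$. The exponent is inherited from the upright matching theorem of \citet{Shor1986}, \citet{Rhee1988} and \citet{Leighton1989}. The main technical step is to embed that problem into forecasts that satisfy all conditional moment restrictions exactly.

Section \ref{sec:directives} introduces monotone directives and treats their empirical content and identification. Section \ref{sec:inference} develops estimation and testing for time series, and Section \ref{sec:discussion} discusses the scope of the results. Technical lemmas and all proofs are collected in Appendices \ref{app:ident} to \ref{app:untestable}.

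\section{Monotone directives and their identification} \label{sec:directives}

Let $X$ be a point forecast, $Y$ the outcome, and $S$ a vector of $k\ge0$ state variables. We put $d=k+2$ and assume that $Z=(X,Y,S)$ takes values in $[0,1]^d$. We write $z\preceq z'$ if $x\le x'$, $y\ge y'$ and $s\le s'$ componentwise, and call a Borel function \emph{monotone} if it is nondecreasing in this order. A \emph{gauge} is a nondecreasing function $\omega:(0,1]\to(0,1]$.

\begin{definition}[monotone directive]
The class $\cV_\omega$ consists of the monotone functions $V:[0,1]^d\to[-1,1]$ such that
\begin{equation} \label{eq:gauge}
\sign(x-y)\,V(x,y,s)\ge\omega(|x-y|) \quad\text{for } x\ne y.
\end{equation}
\end{definition}

Each $V\in\cV_\omega$ is an identification function. It belongs to the loss $L_V(x,y,s)=\int_y^xV(u,y,s)\dd u$, which is convex in $x$. For $k=0$ it defines the functional $\alpha_V(P)=\inf\{x:\int V(x,y)\dd P(y)\ge0\}$. The gauge is a normalization that keeps $V$ away from zero.

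Quantiles and expectiles correspond to $\one{y\le x}-\tau(s)$ and $|\one{y\le x}-\tau(s)|\,(x-y)$. They belong to $\cV_\omega$ with $\omega(u)=\gamma u$ whenever $\tau$ is nonincreasing with values in $[\gamma,1-\gamma]$. After orienting the state variables, this covers the constant, break and linear models of \citet{Schmidt2021}. Suitable gauges admit the asymmetric power, linex and Huber losses. More generally, take any continuous functional that respects the stochastic order, returns $y$ for the point mass at $y$, and has convex level sets, as every elicitable functional does. Lemma \ref{le:rep} in Appendix \ref{app:ident} shows that it is represented by a member of some $\cV_\omega$. Convexity of the loss is thus no additional restriction.

\subsection{Optimality and dominance}

Let $\cG$ be the information that the analyst knows the forecaster to have had, including $X$ and $S$. The forecaster's own information set $\cF\supseteq\cG$ is hidden. If $\E[V(Z)|\cF]=0$, then the same holds with $\cG$ in place of $\cF$, and $\cF=\cG$ cannot be excluded. The following definition therefore captures everything that can be observed.

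\begin{definition}[identified set]
The identified set is $\cV^*=\{V\in\cV_\omega:\E[V(Z)|\cG]=0\}$. The forecast is optimal under some directive if $\cV^*$ is nonempty.
\end{definition}

\begin{theorem}[Optimal or dominated] \label{thm:dual}
Suppose that $Z$ has a density bounded by $B$, and let $D=\inf_{V\in\cV_\omega}\E\,|\E[V(Z)|\cG]|$. Then $\cV^*$ is nonempty if and only if $D=0$. If $D>0$, there is a $\cG$-measurable forecast $X'$ with values in $[0,1]$ such that
\[
\E L_V(X',Y,S)\le\E L_V(X,Y,S)-\frac{D^2}{16B}\quad\text{for all } V\in\cV_\omega .
\]
\end{theorem}

No revision lowers the expected loss for a $V\in\cV^*$, so optimality fails exactly when one revision is better under every directive. The result is in the tradition of \citet{Afriat1967} and of the revealed preference analyses of \citet{Caplin2015} and \citet{Rambachan2024}. The dominance is across functionals, whereas that of \citet{Ehm2016} is across the losses for one functional.

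\subsection{Point identification} \label{sec:point}

The identified set can be large. As \citet{Schmidt2021} observe, quantiles and expectiles cannot be told apart within a location-scale family, such as the one obtained by tilting a Gaussian density with the exponential of a quadratic. We show that a third direction of variation separates all monotone directives.

Let $k=0$ and suppose that $Y$ has a conditional density given $\cG$. Call a density \emph{attainable} if the conditional density falls into each of its $L^1$-neighborhoods with positive probability.

\begin{theorem}[Identification] \label{thm:ident}
Let $V\in\cV^*$ and $x\in(0,1)$, and let $p_0$ be a positive density on $[0,1]$ with $\int V(x,y)p_0(y)\dd y=0$. Suppose that the densities
\[
p_\theta(y)\propto\exp(\theta_1y+\theta_2y^2+\theta_3y^3)\,p_0(y)
\]
are attainable for all $\theta$ in some neighborhood of $0\in\real^3$. Then for every $V'\in\cV^*$ there is a $\lambda>0$ such that $V'(x,y)=\lambda V(x,y)$ for almost all $y$.
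\end{theorem}

Identification functions are only defined up to such factors. Hence the law of the data determines, for every density, whether the forecaster would respond to it with $x$, even if that density is unlike any that ever occurs. The usual completeness argument for exponential families \citep{Newey2003} does not apply here, because the moment condition at $x$ holds only on a surface in the parameter space. Instead, we continue this surface analytically until it approaches two-point distributions.

\section{Nonparametric estimation and testing} \label{sec:inference}

We observe $(Z_t,W_t)$ for $t=1,\dots,T$, where $T\ge2$ and $Z_t=(X_t,Y_t,S_t)$. The instrument $W_t$ takes values in the unit ball of a separable Hilbert space, so there may be infinitely many instruments. The process is adapted to a filtration $(\cH_t)$ that represents the analyst's record. Let $h$ be the forecast horizon or any larger integer, and put $\cG_t=\cH_{t-h}\vee\sigma(X_t,S_t,W_t)$. The null hypothesis is that, for some $V\in\cV_\omega$,
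\begin{equation} \label{eq:null}
\E[V(Z_t)|\cG_t]=0\quad\text{for all } t.
\end{equation}

\subsection{Shape-constrained GMM estimator}

Define the empirical and predictable moments
\[
g_T(V)=\frac1T\sum_{t=1}^TV(Z_t)W_t,\qquad
\bar g_T(V)=\frac1T\sum_{t=1}^T\E[V(Z_t)W_t|\cH_{t-h}],
\]
and let
\[
J_T=\min_{V\in\cV_\omega}\|g_T(V)\|,\qquad
\Delta_T=\inf_{V\in\cV_\omega}\|\bar g_T(V)\|.
\]
The estimator $\hat V_T$ is a minimizer in the definition of $J_T$. For independent and identically distributed (i.i.d.) data, $\bar g_T(V)$ is the population moment $g(V)=\E[V(Z)W]$. Thus $\Delta_T$ is the population GMM criterion, and it vanishes under the null hypothesis. We measure the error of an estimate $V$ by $\|\bar g_T(V)\|$. Like the weak norm of \citet{Ai2003}, this is meaningful whether or not the directive is identified.

The computation is a convex quadratic program in the values $v_t=V(Z_t)\in[-1,1]$, subject to \eqref{eq:gauge} and to $v_t\le v_u$ whenever $Z_t\preceq Z_u$. Indeed, a function $v$ that meets these constraints on a finite union $E$ of points or rectangles extends to $\cV_\omega$ by
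\begin{equation} \label{eq:extend}
V(z)=\max\big\{V_0(z),\ \sup\{v(z'):z'\in E,\ z'\preceq z\}\big\},
\end{equation}
where $V_0(z)=\omega(x-y)$ for $x>y$ and $V_0(z)=-1$ otherwise.

\subsection{Testing optimality at the minimax rate}

For a level $\eta\in(0,1)$ put
\[
c_T=\sqrt{2h\log(2h/\eta)/T},\qquad
\cC_T=\{V\in\cV_\omega:\|g_T(V)\|\le c_T\}.
\]
We reject optimality if $J_T>c_T$, that is, if $\cC_T$ is empty. The validity of this test needs no assumptions. For its power we use the following condition, which is familiar from smoothed online learning \citep{Haghtalab2024}.

\begin{enumerate}
\item[A$_D$] For every $t$, the law of $Z_t$ given $\cH_{t-h}$ has a density bounded by $B$.
\end{enumerate}

If $X_t$ or $S_t$ is a function of recent observations, $h$ needs to exceed the horizon for A$_D$ to hold. Define
\[
r_T=\begin{cases}
T^{-1/2}(\log T)^{3/4}, & k=0,\\
T^{-1/(k+2)}, & k\ge1.
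\end{cases}
\]

\begin{theorem}[Validity and rates] \label{thm:upper}
\leavevmode
\begin{enumerate}
\item[(a)] If $V\in\cV_\omega$ satisfies \eqref{eq:null}, then $\Prob(V\in\cC_T)\ge1-\eta$. In particular, the test has level $\eta$ for every $T$ and every process.
\item[(b)] Under A$_D$ there is a constant $C$, depending only on $k$, $h$ and $B$, such that
\[
\E|J_T-\Delta_T|\le Cr_T,\qquad
\E\big[\|\bar g_T(\hat V_T)\|-\Delta_T\big]\le Cr_T .
\]
Hence $\E\|\bar g_T(\hat V_T)\|\le Cr_T$ under the null hypothesis. For any $\varepsilon>0$, the probability that $\Delta_T\ge c_T+Cr_T/\varepsilon$ and the test fails to reject is at most $\varepsilon$.
\end{enumerate}
\end{theorem}

No procedure improves on this rate, even with a single binary instrument.

\begin{theorem}[Minimax lower bounds] \label{thm:lower}
Let $\omega(1)\le1/4$, $B\ge14$ and $\varepsilon\in(0,1)$. Consider processes with $W_t\in\{-1,1\}$ that satisfy A$_D$ in their natural filtration. There is a $c>0$ such that the following holds for all large $T$.
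\begin{enumerate}
\item[(a)] For every estimator $\tilde V$ with values in $\cV_\omega$, there is an i.i.d.\ process in the null hypothesis for which $\Prob(|g(\tilde V)|\ge cr_T)\ge1-\varepsilon$.
\item[(b)] For every test with level $\eta$ on the i.i.d.\ processes in the null hypothesis, there is a process with $\Prob(\Delta_T\ge cr_T)\ge1-\varepsilon$ against which the power is at most $\eta+\varepsilon$.
\item[(c)] For every such test, there is an i.i.d.\ process with $\Delta_T\ge cr_T/(\log T)^2$ against which the power is at most $\eta+\varepsilon$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:upper} also applies to any class of functions that are bounded by one and are differences of two uniformly bounded monotone functions. With $k=0$ this includes quantiles and expectiles whose level is an unknown function of the forecast itself with bounded Lipschitz constant. The forecast is the state variable that \citet{Schmidt2021} recommend.

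\subsection{Consistency}

With enough instruments, the procedure recovers the identified set. We use two further conditions.

\begin{enumerate}
\item[A$_S$] The process $(Z_t,W_t)_{t\in\mathbb Z}$, along with any covariates, is stationary and ergodic and generates $(\cH_t)$, and $Z_0$ has a density bounded by $B$.
\item[A$_W$] For bounded $U$, $\E[UW_0]=0$ implies $\E[U|\cG_0]=0$.
\end{enumerate}

Condition A$_W$ can always be arranged. List a countable algebra that generates $\cG_0$, and let the $j$th coordinate of $W_t$ be $2^{-j/2}$ times the indicator of the $j$th event, shifted to time $t$.

\begin{theorem}[Consistency] \label{thm:cons}
Assume A$_S$ and A$_W$, and let $\cV^*$ be the identified set for $\cG_0$. The following holds almost surely.
\begin{enumerate}
\item[(a)] If $\cV^*$ is empty, the test rejects for all large $T$.
\item[(b)] Otherwise, the $L^1([0,1]^d)$-distance to $\cV^*$ tends to zero uniformly on $\cC_T\cup\{\hat V_T\}$.
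\item[(c)] If $k=0$ and $V$ satisfies the conditions of Theorem \ref{thm:ident} at every $x$ in an open interval $I$, then $\alpha_{\hat V_T}(P)\to\alpha_V(P)$ for every $P$ with a positive density and $\alpha_V(P)\in I$.
\end{enumerate}
\end{theorem}

\subsection{Limits of testability}

Neither the gauge nor monotonicity in the outcome can be dropped.

\begin{theorem}[Untestability] \label{thm:untestable}
Let $P$ be a law of $(Z,W)$ under which $0<X<1$ and $Y$ has a conditional density given $(X,S,W)$. For any $T$, a test has power at most $\eta$ against i.i.d.\ sampling from $P$ in either of the following cases.
\begin{enumerate}
\item[(a)] It has level $\eta$ on all i.i.d.\ processes that satisfy \eqref{eq:null} with some $V\in\bigcup_\omega\cV_\omega$.
\item[(b)] It has level $\eta$ on all i.i.d.\ processes that satisfy \eqref{eq:null} with some $V(x,y)$ that is nondecreasing in $x$ and obeys $1/4\le\sign(x-y)V\le1$ for $x\ne y$, and moreover $P(Y<X|X,S,W)\in[1/4,3/4]$.
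\end{enumerate}
\end{theorem}

Part (a) adapts the argument of \citet{Bahadur1956}, and part (b) adapts those of \citet{Canay2013} and \citet{Shah2020}.

\section{Discussion} \label{sec:discussion}

Point forecasts can be interpreted and tested without a specification model. It suffices that the directive be elicitable and respond monotonically to shifts of the predictive distribution, along with a normalization. A rejection then has a direct meaning, in that the forecasts can be improved whichever directive in the class the forecaster follows. Our results also indicate where parametric modeling pays. For a fixed directive it saves only a logarithmic factor, whereas for state-dependent directives it saves a power of $T$.

There are limitations. We have worked with bounded variables. A common increasing transformation of forecast and outcome extends the level guarantee to bounded identification functions on the real line, but unbounded ones would need moment conditions. The rate $r_T$ concerns the moment conditions, and we give no rate for the convergence in Theorem \ref{thm:cons}(c). The alternative in Theorem \ref{thm:lower}(b) is a dependent process, namely a mixture of null laws. For testing against i.i.d.\ alternatives alone, the rate is determined only up to logarithmic factors. Finally, the critical value is conservative, and we have not studied its performance numerically.

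\appendix
\section*{Appendix}

The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Representation, duality and identification} \label{app:ident}

Our first lemma combines two known ideas. These are the separation of level sets \citep{Dekel1986,Steinwart2014} and the rescaling of single-crossing functions into monotone ones \citep{Quah2012,Finocchiaro2018,Barczy2024}. We prove it in the form that we need.

\begin{lemma} \label{le:rep}
Let $\alpha$ be a functional on the compactly supported distributions on $\real$ that satisfies $\alpha(\delta_y)=y$, is nondecreasing in the stochastic order, has convex level sets, and is weakly continuous on the distributions supported by any given compact interval. Then there is a monotone $V:\real^2\to\real$ such that $\int V(x,y)\dd P(y)$ has the sign of $x-\alpha(P)$ whenever $x\ne\alpha(P)$.
\end{lemma}

\begin{proof}
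At first, all measures have finite support. Fix $x$. The set $\{\alpha<x\}$ is convex. Otherwise, by continuity, some segment would contain two points with a common value below $x$ and a point with value at least $x$ between them. Likewise, $\{\alpha>x\}$ is convex. The cone $K=\{aP-bQ:a,b>0,\ \alpha(P)<x<\alpha(Q)\}$ is therefore convex. It omits zero, and it is algebraically open by continuity. By the Hahn--Banach theorem, some function $v_x$ has positive integral against every member of $K$. Letting $a$ or $b$ tend to zero gives $\int v_x\dd P\ge0\ge\int v_x\dd Q$, and the two integrals cannot both vanish. If one did, mixing its measure with a little of the other would violate these inequalities. So $\int v_x\dd P$ has the sign of $x-\alpha(P)$ when $x\neq\alpha(P)$.

For $x<x'$, the convex set of pairs $(\int v_x\dd P,\int v_{x'}\dd P)$ misses $(0,\infty)\times(-\infty,0)$. Separation yields $a,b\ge0$, not both zero, with $av_x\le bv_{x'}$. Evaluating at some $y<x$ and some $y>x'$ shows that $a,b>0$. Thus on any finite set containing $0$ there are factors $\lambda(x)>0$, with $\lambda(0)=1$, that make $\lambda(x)v_x(y)$ nondecreasing in $x$ for all $y$. Comparison with $v_0$ at $y=\pm(|x|+1)$ confines $\lambda(x)$ to a compact subset of $(0,\infty)$ that depends on $x$ only. By Tychonoff's theorem, such factors exist on all of $\real$.

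Put $V(x,y)=\lim_{x'\downarrow x}\lambda(x')v_{x'}(y)$. This function retains the sign property, and $\int V(x,\cdot)\dd P<0$ if and only if $\alpha(P)>x$. Suppose that $V(x,y)<V(x,y')$ for some $y<y'$. As $V(x,\cdot)$ takes both signs, we can choose $\varepsilon$ and $R$ so that its integral is negative under $P=(1-\varepsilon)R+\varepsilon\delta_y$ and positive under $P'=(1-\varepsilon)R+\varepsilon\delta_{y'}$. Then $\alpha(P)>x\ge\alpha(P')$, which is impossible. So $V$ is monotone.

Now let $P$ be compactly supported with $\alpha(P)<x$. Approximation by empirical measures gives $\int V(x,\cdot)\dd P\ge0$. Applying this to $(1-\varepsilon)P+\varepsilon\delta_{x+1}$ makes the inequality strict. The case $\alpha(P)>x$ is symmetric.
\end{proof}

By monotonicity and compactness, this $V$ is bounded on $[0,1]^2$ and bounded away from zero on each of its subsets $\{|x-y|\ge u\}$, $u>0$. A multiple of it therefore lies in some $\cV_\omega$. If $X=\alpha(Y|\cF)$, then $\E[V(X-,Y)|\cF]\le0\le\E[V(X+,Y)|\cF]$. When $(X,Y)$ has a density, the one-sided limits agree almost surely, and so $\E[V(X,Y)|\cF]=0$.

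Let $\cU$ be the class of all monotone functions from $[0,1]^d$ to $[-1,1]$. Reflect $y$, so that $\preceq$ becomes the coordinatewise order, and partition the cube into $m^d$ congruent cells. These lie on at most $dm^{d-1}$ diagonals in direction $(1,\dots,1)$. Along a diagonal, the supremum of $U\in\cU$ on one cell is at most its infimum on the next. Hence the cellwise supremum $U^+$ and infimum $U^-$ satisfy
\begin{equation} \label{eq:bracket}
\textstyle\int(U^+-U^-)\dd z\le 2d/m .
\end{equation}
So $\cV_\omega$ is totally bounded in $L^1([0,1]^d)$. As it is stable under pointwise upper limits, it is compact.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
By compactness the infimum $D$ is attained, which gives the first claim. If $D>0$, separate the convex set $\{\E[V(Z)|\cG]:V\in\cV_\omega\}$ from the open ball of radius $D$ in $L^1(\cG)$. This yields a $\cG$-measurable $H$ with $|H|\le1$ and $\E[V(Z)H]\ge D$ for all $V\in\cV_\omega$.

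Extend each $V$ to $x\in\real$ by its values at $x=0$ and $x=1$. Let $X'$ be the point of $[0,1]$ nearest to $X-\varepsilon H$. This projection does not increase the loss. Suppressing $Y$ and $S$, convexity gives
\[
L_V(X)-L_V(X')\ge\varepsilon H\,V(X-\varepsilon H)
\ge\varepsilon H\,V(X)-\varepsilon\{V(X+\varepsilon)-V(X-\varepsilon)\}.
\]
Since $\int_0^1\{V(x+\varepsilon)-V(x-\varepsilon)\}\dd x\le4\varepsilon$, the expectation is at least $\varepsilon D-4B\varepsilon^2$. Take $\varepsilon=D/(8B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ident}]
Write $v=V(x,\cdot)$ and $v'=V'(x,\cdot)$, and let $p$ be the conditional density of $Y$. Almost surely, $\int V(X,y)p(y)\dd y=0$. So $\int vp>0$ forces $X<x$, and $\int vp<0$ forces $X>x$. The same holds for $v'$. Having strictly opposite signs is an open condition in $L^1$, and therefore the integrals of $v$ and $v'$ do not have strictly opposite signs under any attainable density.

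For $\theta\in\real^3$ let
\[
F(\theta)=\int v(y)\exp\{\theta_1(y-x)+\theta_2y^2+\theta_3y^3\}\,p_0(y)\dd y,
\]
which has the sign of $\int vp_\theta$. By \eqref{eq:gauge}, $\partial F/\partial\theta_1<0$, and $F\to\mp\infty$ as $\theta_1\to\pm\infty$. The zero set of $F$ is thus the graph $\theta_1=\phi(\theta_2,\theta_3)$ of a real analytic function on $\real^2$, with $\phi(0,0)=0$. Define $\tilde\phi$ from $v'$ in the same way. If $\phi$ and $\tilde\phi$ differed at a point near the origin, a value $\theta_1$ between them and close to $\phi$ would give an attainable $p_\theta$ with strictly opposite signs. So $\phi=\tilde\phi$ near the origin, and hence on all of $\real^2$.

Let $y_0\in(0,x)$ be a continuity point of $v$ and $v'$. For each $n$ there is now a $t_n$ such that both $v$ and $v'$ have integral zero under the density proportional to
\[
\exp\{-n(y-y_0)^2(1-y)+t_ny\}\,p_0(y).
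\]
Fix $\varepsilon>0$. With $\varepsilon n$ in place of $t_n$, these densities concentrate near $1$ as $n\to\infty$, where $v$ is negative. With $-\varepsilon n$ they concentrate near $[0,y_0]$, where $v$ is positive. Hence $|t_n|<\varepsilon n$ for large $n$. As $t_n=o(n)$, the densities concentrate near $\{y_0,1\}$. Passing to a subsequence, we find $\pi\in[0,1]$ with
\[
\pi v(y_0)+(1-\pi)v(1-)=0=\pi v'(y_0)+(1-\pi)v'(1-).
\]
All four function values are nonzero, so $v'(y_0)=\lambda v(y_0)$ with $\lambda=v'(1-)/v(1-)>0$. Letting $y_0\downarrow0$ gives $v'(0+)/v(0+)=\lambda$. For continuity points $y_0\in(x,1)$, the same argument with $-ny(y-y_0)^2$ gives $v'(y_0)/v(y_0)=v'(0+)/v(0+)=\lambda$.
\end{proof}

\section{Validity, rates and consistency} \label{app:upper}

We rely on the following published results.

\begin{enumerate}
\item[R$_1$] \citep[Theorems 3.4 and 3.5]{Pinelis1994} Let $M$ be a sum of $n$ martingale differences in a Hilbert space, each of norm at most $b$. Then $\Prob(\|M\|\ge u)\le2\exp\{-u^2/(2nb^2)\}$. If the conditional second moments of their norms sum to at most $v$, then $\Prob(\|M\|\ge u)\le2\exp\{-u^2/(2v+2bu/3)\}$.

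\item[R$_2$] \citep[Theorem 2.4.1]{Talagrand2014} For a finite metric space $(\cA,\rho)$, let $\gamma_2(\cA,\rho)=\inf\max_A\sum_{j\ge0}2^{j/2}\rho(A,\mathcal T_j)$, the infimum being over subsets with $|\mathcal T_0|=1$ and $|\mathcal T_j|\le2^{2^j}$. The expected maximum of a centered Gaussian process with canonical metric $\rho$ lies between universal multiples of $\gamma_2(\cA,\rho)$.

\item[R$_3$] \citep{Shor1986,Rhee1988,Leighton1989} Give independent uniform signs to $n\ge2$ independent uniform points in the unit square. The expected maximum, over upper sets, of the sum of the signs in the set lies between universal multiples of $\sqrt n(\log n)^{3/4}$. By Hall's theorem, this maximum is the number of positive points left over by a maximum upright matching.

\item[R$_4$] \citep{Esseen1958} A sum $\Sigma_n$ of $n$ independent uniform signs can be coupled with a standard normal variable $G$ so that $\E|\Sigma_n-\sqrt n\,G|\le C$.
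\end{enumerate}

Let $\cA_m$ be the family of upper sets that are unions of cells of the grid with $m^d$ cells. Each two-dimensional slice of such a set is a staircase, so that $\log|\cA_m|\le m^{d-1}\log4$. For $d=2$ and independent uniform signs $\xi_e$ attached to the cells $e$, put
\[
M(\xi)=\max_{A\in\cA_m}\sum_{e\subseteq A}\xi_e,\qquad R_m=\E M(\xi).
\]
That upper sets in the plane are too numerous for the rate $T^{-1/2}$ goes back to \citet{Dudley1982}.

\begin{lemma} \label{le:uniform}
(a) For any adapted process with $\|W_t\|\le1$ that satisfies A$_D$,
\[
\E\sup_{U\in\cU}\|g_T(U)-\bar g_T(U)\|\le C(k,h,B)\,r_T.
\]
(b) For all large perfect squares $m$, $R_m\ge c\,m(\log m)^{3/4}$.
\end{lemma}

\begin{proof}
Splitting $t$ into residue classes modulo $h$, we may take $h=1$. Since $U=-1+\int_{-1}^1\one{U>u}\dd u$, it suffices to bound the supremum over upper sets $A$ of the norm of
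\[
\mathbb S(A)=\sum_{t=1}^T\big\{\one{Z_t\in A}W_t-\E[\one{Z_t\in A}W_t|\cH_{t-1}]\big\}.
\]
Write $\mathbb S_1$ for the same process with $W_t\equiv1$.

\emph{Discretization.} Let $A^-$ be the union of the cells contained in $A$, and $A^+$ the union of those that meet $A$. Both belong to $\cA_m$. Their difference has at most one cell on each diagonal, and so volume at most $d/m$. Therefore
\[
\sup_A\|\mathbb S(A)\|\le\max_{A\in\cA_m}\|\mathbb S(A)\|+2\max_{A\in\cA_m}|\mathbb S_1(A)|+2TBd/m .
\]
Let $\rho(A,A')^2$ be the volume of $A\triangle A'$. By R$_1$, for $u>0$,
\begin{equation} \label{eq:increment}
\Prob\big(\|\mathbb S(A)-\mathbb S(A')\|>C\{\rho(A,A')\sqrt{Tu}+u\}\big)\le2e^{-u},
\end{equation}
and likewise for $\mathbb S_1$.

\emph{The case $d\ge3$.} Take $m=2^J\in[T^{1/d},2T^{1/d})$ and telescope along the inner approximations on the grids of side $2^{-j}$. At level $j$ there are at most $\exp(C2^{j(d-1)})$ increments, each with $\rho^2\le C2^{-j}$. By \eqref{eq:increment} and a union bound,
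\[
\E\sup_A\|\mathbb S(A)\|\le C\sum_{j=0}^J\big(\sqrt T\,2^{j(d-2)/2}+2^{j(d-1)}\big)+CT/m\le CT^{1-1/d}.
\]

\emph{The case $d=2$.} Write $\gamma(m)=\gamma_2(\cA_m,\rho)$. Telescope along nearest points in an optimal sequence $(\mathcal T_j)$, with $\mathcal T_j=\cA_m$ as soon as $2^{2^j}\ge4^m$. Applying \eqref{eq:increment} at level $j$ with $u$ a multiple of $2^j$, and taking a union bound, gives the generic chaining estimate
\begin{equation} \label{eq:chain}
\E\sup_A\|\mathbb S(A)\|\le C\{\sqrt T\,\gamma(m)+m+T/m\}.
\end{equation}
Define $G_m$ like $R_m$, with standard normal variables in place of signs. By R$_2$, $G_m$ is of the order $m\gamma(m)$.

Apply R$_3$ with $n=2m^4$. For large $m$, every cell holds at least $m^2$ points with probability at least $1/2$. On this event keep $m^2$ signs in each cell, and average out the others by Jensen's inequality. With R$_4$ we obtain $mG_m-Cm^2\le Cm^2(\log m)^{3/4}$. Hence $\gamma(m)\le C(\log m)^{3/4}$, and \eqref{eq:chain} with $m=\lceil\sqrt T\rceil$ proves (a).

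For (b), apply \eqref{eq:chain} to $T=m^2$ uniform points, with independent signs as instruments. The lower bound in R$_3$ gives $G_m\ge c\,m(\log m)^{3/4}$ for large $m$. Now group the cells of the grid with $m=\ell^2$ into $\ell^2$ square blocks of $\ell^2$ cells each. By R$_4$, $R_{\ell^2}\ge\ell G_\ell-C\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Under \eqref{eq:null}, the $n_i$ terms $V(Z_t)W_t$ in the $i$th residue class modulo $h$ are martingale differences of norm at most one. By R$_1$, the norm of their sum exceeds $\{2n_i\log(2h/\eta)\}^{1/2}$ with probability at most $\eta/h$. As $\sum_i\sqrt{n_i}\le\sqrt{hT}$, part (a) follows. Both $|J_T-\Delta_T|$ and $\|\bar g_T(\hat V_T)\|-\Delta_T$ are at most twice the supremum in Lemma \ref{le:uniform}(a). This and Markov's inequality give (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Apply the ergodic theorem to $\one{Z_t\in e}W_t$ and $\one{Z_t\in e}$ for each cell $e$. By \eqref{eq:bracket}, $\limsup_T\sup_{U\in\cU}\|g_T(U)-g(U)\|\le4Bd/m$ almost surely for every $m$. So $g_T\to g$ uniformly. The map $g$ is continuous on the compact set $\cV_\omega$, and by A$_W$ its zero set is $\cV^*$. Since $c_T\to0$, parts (a) and (b) follow.

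For (c), any subsequence of $\hat V_T$ has a further subsequence that converges almost everywhere to some $V'\in\cV^*$. Along it, $\int\hat V_T(x,\cdot)\dd P\to\int V'(x,\cdot)\dd P$ for almost all $x$. As $P$ has a positive density, $\int V(x,\cdot)\dd P$ is strictly increasing in $x$. By Theorem \ref{thm:ident}, the limit therefore has the sign of $x-\alpha_V(P)$ for $x\in I\setminus\{\alpha_V(P)\}$. Monotonicity in $x$ yields the claim.
\end{proof}

\section{Minimax lower bounds} \label{app:lower}

This appendix proves Theorem \ref{thm:lower}. Put $\omega_0=\omega(1/8)$. Each of our laws has the form
\[
\Prob(Z\in\dd z,\,W=w)=\frac{(q+wf)(\dd z)}{2N},\qquad w=\pm1,
\]
where $q$ is a measure of total mass $N$ and $f$ is a signed measure with $|f|\le q$. Thus $g(V)=N^{-1}\int V\dd f$. The forecast lies in $[2/5,3/5)$, and the outcome in $[0,1/4)$ or $[3/4,1]$. Every $V\in\cV_\omega$ is at least $\omega_0$ in the former case and at most $-\omega_0$ in the latter.

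We cut the range of $(x,s)$ into \emph{columns} and the range of $y$ into \emph{rows}, and we spread masses uniformly on the resulting rectangles. If $V$ does not vary with $(x,s)$ within columns, then i.i.d.\ sampling satisfies \eqref{eq:null} provided that
\begin{equation} \label{eq:columns}
\textstyle\int V\dd q=\int V\dd f=0\quad\text{on every column}.
\end{equation}
By \eqref{eq:extend}, it is enough to specify $V$ on these rectangles.

\subsection*{Reduction of parts (a) and (b)}

For a small constant $\vartheta>0$ we construct laws $P_\xi$, indexed by sign vectors $\xi=(\xi_e)$, with a common $q$ and with moments $g_\xi$. Each sign affects the law only on its own region of the cube, and these regions are disjoint. On region $e$,
\[
P_\xi(W=w|Z=z)=\{1-w\beta\pi(z)\xi_e\}/2,\qquad |\pi|\le1,\quad 0<\beta\le1/2.
\]
Draw $\xi$ uniformly and then sample i.i.d.\ from $P_\xi$. The signs remain independent given $\cH_t$. The posterior mean $\hat\xi_{e,t}=\E[\xi_e|\cH_t]$, which is zero for $t\le0$, moves only when $Z_t$ falls into region $e$. By Bayes' formula it then moves by an amount $\zeta_t$ with
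\begin{equation} \label{eq:posterior}
|\zeta_t|\le\beta/(1-\beta)\le2\beta,\qquad\E[\zeta_t|\cH_{t-1},Z_t]=0 .
\end{equation}
We set $\zeta_t=0$ if $Z_t$ lies in no region. We shall verify three properties, with constants that do not depend on $\vartheta$.

\begin{enumerate}
\item[L$_1$] With probability tending to one, $P_\xi$ satisfies the null hypothesis.
\item[L$_2$] For all $V\in\cV_\omega$, $g_\xi(V)\ge A-\sum_e\kappa_e(V)\xi_e$, where the number $A$ is at least $c\vartheta r_T$ and $\sup_V\sum_e\kappa_e(V)^2=o(A^2)$.
\item[L$_3$] For all $t\le T$, $\E\sup_V|\sum_e\kappa_e(V)\hat\xi_{e,t}|\le C\vartheta A$.
\end{enumerate}

To deduce (a), write
\[
g_\xi(\tilde V)\ge A-\sum_e\kappa_e(\tilde V)\hat\xi_{e,T}-\sum_e\kappa_e(\tilde V)(\xi_e-\hat\xi_{e,T}).
\]
Given the data, the last sum is centered with variance $o(A^2)$. By the inequalities of Markov and Chebyshev, $g_\xi(\tilde V)\ge A/2$ with probability at least $1-C\vartheta-o(1)$. By L$_1$, the same bound holds for some fixed $\xi$ for which $P_\xi$ satisfies the null hypothesis. Now take $\vartheta$ small.

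For (b), take the mixture itself as the alternative. By L$_1$, the power against it is at most $\eta+o(1)$. It satisfies A$_D$, since $Z_t$ is independent of the past and its law $q/N$ will have density at most $40/3$. By L$_2$,
\[
\Delta_T\ge A-\frac1T\sum_{t=1}^T\sup_V\Big|\sum_e\kappa_e(V)\hat\xi_{e,t-h}\Big|,
\]
and by L$_3$ this is at least $A/2$ with probability at least $1-C\vartheta$.

\subsection*{Construction for $k=0$}

We combine a small bias, which on its own contradicts every directive, with a field of random signs. A directive that jumps along the best staircase through the field cancels the bias on average. A third component then converts this cancellation into an exact one on every column.

Let $m$ be the smallest perfect square above $T^{1/8}$, and put
\[
n=2m,\qquad\beta=\frac{\vartheta m}{\sqrt T},\qquad a=\frac{\beta R_m}{64\,mn}.
\]
For large $T$ we have $a\le\beta\le1/(16n^2)$. Cut $[2/5,3/5)$ into equal columns $i=0,\dots,n$. Cut $I_1=[0,1/8)$ into $n$ equal rows and $I_2=[1/8,1/4)$ into $m$ equal rows. Columns and rows are numbered in increasing order. Let $I_3=[3/4,1]$ and
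\[
v_j=1-\frac j{4n},\qquad\bar v=\frac1n\sum_{j=1}^nv_j,\qquad u_i=\frac38+\frac i{16m}.
\]
In column $i$, the measure $q$ puts masses $1$, $1$ and $\bar v+u_i$ on $I_1$, $I_2$ and $I_3$. Thus $3\le N/(n+1)\le7/2$, and the density of $Z$ is at most $40/3$. The measure $f$ puts
\begin{itemize}
\item in each column $i\ge1$, mass $1/n$ on row $i$ of $I_1$ and mass $v_i/n-a$ on $I_3$;
\item in column $0$, mass $-1$ on $I_1$ and mass $-\bar v$ on $I_3$;
\item mass $-\beta\xi_e/m$ on each of the $m^2$ cells $e=(i,l)$ formed by column $i$ and row $l$ of $I_2$, where $1\le i-l\le m$.
\end{itemize}
These masses satisfy $|f|\le q$.

\emph{Property L$_2$.} The masses $1/n$ and $v_i/n$ in column $i$ can be paired with equal negative masses on the same rows of column $0$, and this uses up column $0$. Since $V$ is nondecreasing in $x$, each pair contributes a nonnegative amount to $\int V\dd f$. The masses $-a$ contribute at least $na\omega_0$. Writing $V(e)$ for the average of $V$ on $e$, we may take
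\[
A=\frac{na\omega_0}N=\frac{\beta R_m\omega_0}{64\,mN},\qquad
\kappa_e(V)=\frac{\beta V(e)}{mN}.
\]
Lemma \ref{le:uniform}(b) gives $A\ge c\vartheta r_T$ and $\sum_e\kappa_e^2/A^2\le Cm^2/R_m^2\to0$.

\emph{Property L$_3$.} The cell averages of $V$ over $I_2$ are the values of some $U\in\cU$, and
\[
\sum_e\kappa_e(V)\hat\xi_{e,t}=\frac\beta{mN}\sum_{j\le t}\zeta_jU(Z_j).
\]
Apply Lemma \ref{le:uniform}(a) with $h=1$ and instruments $\one{j\le t}\,\zeta_j/(2\beta)$. Their predictable moments vanish by \eqref{eq:posterior}. The expected supremum is therefore at most $C\beta^2Tr_T/(mN)\le C\vartheta^2r_T\le C\vartheta A$.

\emph{Property L$_1$.} Identify the cell $(i,l)$ with the cell $(i-l,l)$ of an $m\times m$ grid. A set that attains $M(\xi)$ has the form $\{i-l\ge j_l\}$, where $1\le j_1\le\dots\le j_m\le m+1$. As $j_l+l$ is strictly increasing, this set equals $\{l\le\Gamma_i\}$, where
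\[
\Gamma_i=\#\{l:j_l+l\le i\},\qquad\Gamma_0=0,\qquad\Gamma_{i+1}-\Gamma_i\in\{0,1\}.
\]
For $\lambda\in[0,1/16]$ define $V$ on column $i$ and row $l$ of $I_2$ by
\[
V(i,l)=u_i+\lambda\{\one{l\le\Gamma_i}-\Gamma_i/m\}.
\]
The sequence $u_i-\lambda\Gamma_i/m$ is nondecreasing. So this function is monotone, takes values in $[3/8,5/8]$, and has average $u_i$ in column $i$.

Let $\Xi$ be the maximum over $i$ of the absolute value of the sum of the signs in columns $i,\dots,n$. Doob's inequality gives $\E\Xi^2\le4m^2$, and the Efron--Stein inequality gives ${\rm var}\,M(\xi)\le m^2$. Since $R_m/m\to\infty$, with probability tending to one
\[
M(\xi)\ge R_m/2\quad\text{and}\quad\Xi\le R_m/128 .
\]
Suppose that this event occurs. The sequences $u_i$ and $\Gamma_i/m$ are nondecreasing with values in $[0,1]$. By summation by parts, $\sum_e\xi_eV(e)$ is at most $\Xi$ for $\lambda=0$ and at least $M(\xi)/16-2\Xi\ge R_m/64$ for $\lambda=1/16$. We choose $\lambda$ so that it equals $R_m/64$. Then the numbers
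\[
t_i=n\Big(\frac\beta m\sum_{e\text{ in column }i}\xi_eV(e)-a\Big),\qquad i=1,\dots,n,
\]
sum to zero and satisfy $|t_i|\le2n\beta\le1/(8n)$.

In all columns, put $V=v_j+t_j$ on row $j$ of $I_1$ and $V=-1$ on $I_3$. The values $v_j+t_j$ are nonincreasing in $j$ and lie in $[5/8,1]$. Hence $V$ is monotone and obeys \eqref{eq:gauge}. On column $i$, its $q$-integral is $\bar v+u_i-(\bar v+u_i)=0$. On column $0$, its $f$-integral is $-\bar v+\bar v=0$. On column $i\ge1$, its $f$-integral is
\[
\frac{v_i+t_i}n-\Big(\frac{v_i}n-a\Big)-\frac\beta m\sum_{e\text{ in column }i}\xi_eV(e)=0 .
\]
This verifies \eqref{eq:columns}.

\subsection*{Construction for $k\ge1$}

Let $m=\lceil T^{1/d}\rceil$. Cut $[2/5,3/5)\times[0,1]^k$ into equal columns $i\in\{1,\dots,m\}^{k+1}$, and write $|i|$ for the sum of the indices. Cut $[0,1/4)$ into $n=3(k+1)m$ equal rows, arranged in consecutive groups of three. The region of column $i$ is its group number $|i|$.

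In column $i$, let $V=1$ on the groups below number $|i|$, let $V=1/2$ on those above, and let $V=-1$ on $[3/4,1]$. On the three rows of the region let $V$ take the values
\[
(7/8,\ 3/4,\ 5/8)+t_i\,(1,-2,1),\qquad|t_i|\le1/24 .
\]
Distinct comparable columns have different values of $|i|$, so $V$ is monotone for every choice of the $t_i$. Its average $\mu_i\in[1/2,1]$ over $[0,1/4)$ does not depend on $t_i$. Let $q$ put mass $1$ on $[0,1/4)$ and mass $\mu_i$ on $[3/4,1]$. Then all $q$-integrals in \eqref{eq:columns} vanish, $3/2\le N/m^{k+1}\le2$, and the density of $Z$ is at most $40/3$.

Given $\beta\in(0,1/2]$ and $b_i\in[-1,1]$, let $f$ put mass $-\beta/(8n)$ on $[3/4,1]$ and masses $-b_i(1,-2,1)/(2n)$ on the rows of the region. The $f$-integral of $V$ on column $i$ is $\beta/(8n)-3b_it_i/n$. Choosing $t_i=\beta/(24b_i)$ shows that
\begin{equation} \label{eq:nullb}
\text{the null hypothesis holds if } |b_i|\ge\beta \text{ for all } i .
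\end{equation}
For arbitrary $V\in\cV_\omega$, let $D_i(V)$ be the second difference of its three row averages on the region. These averages are ordered and lie in $[0,1]$, so $|D_i(V)|\le1$. Moreover,
\begin{equation} \label{eq:altb}
g(V)\ge\frac1{2nN}\sum_i\Big(\frac{\beta\omega_0}4-b_iD_i(V)\Big).
\end{equation}

Now take $\beta=\vartheta$ and $b_i=\beta\xi_i$. Then \eqref{eq:nullb} gives L$_1$, and \eqref{eq:altb} gives L$_2$ with $A=m^{k+1}\beta\omega_0/(8nN)$ and $|\kappa_i|\le CA/m^{k+1}$. Each region has probability $3/(nN)\le C/T$. So \eqref{eq:posterior} yields $\E\hat\xi_{i,t}^2\le C\vartheta^2$, which implies L$_3$. This completes the proof of (a) and (b).

\subsection*{Independent alternatives}

It remains to prove (c). For $k=0$, use the first construction with $\beta=0$ and regard $a$ as free. The law with $a=0$ satisfies the null hypothesis, with $\lambda=t_i=0$. The law with $a=\vartheta/\sqrt T$ has $\Delta_T\ge c\vartheta/\sqrt T$. The chi-square divergence between the two is at most $Ca^2$, so their $T$-fold products are within $C\vartheta$ in total variation. This proves (c) for $k=0$.

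For $k\ge1$ we match moments, following the method of \citet{Lepski1999} and \citet{Wu2019}. Let $\ell=\lceil\log T\rceil$, $\Lambda=64(1+\log\ell)/\omega_0$ and $\beta=1/(\ell\Lambda)$. Take nodes $x_0=1$ and $x_j=j\Lambda$ for $j=1,\dots,\ell$. Lagrange interpolation gives weights $w_j$ such that $p(0)=\sum_jw_jp(x_j^2)$ for every polynomial $p$ of degree at most $\ell$. Here $w_0>0$, and for $j\ge1$
\[
|w_j|=\frac1{(j\Lambda)^2-1}\cdot\frac{2(\ell!)^2}{(\ell-j)!\,(\ell+j)!}\le\frac4{(j\Lambda)^2}.
\]
The measures $\sum_jw_j^+\delta_{\beta x_j}$ and $\delta_0+\sum_jw_j^-\delta_{\beta x_j}$ have the same mass, which is at least one. Normalize and symmetrize them to obtain laws $\nu_0$ and $\nu_1$ on $[-1,1]$, whose moments agree up to order $2\ell$. Under $\nu_0$ we have $|b|\ge\beta$. Under $\nu_1$,
\[
\E|b|\le4\beta(1+\log\ell)/\Lambda=\beta\omega_0/16.
\]

Draw the $b_i$ independently from $\nu_0$ or from $\nu_1$. In the first case the null hypothesis holds by \eqref{eq:nullb}. In the second, Chebyshev's inequality and \eqref{eq:altb} give $\Delta_T\ge c\beta/m\ge cr_T/(\log T)^2$ with probability tending to one.

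The law of $(Z_1,\dots,Z_T)$ is the same in both cases. Given these points, the likelihood of the instruments is a product of polynomials in the $b_i$, whose degrees are at most the numbers of points in the regions. The two mixtures thus coincide unless some region holds more than $2\ell$ points. This has probability at most $CT(C/\ell)^{2\ell}\to0$. The average power under $\nu_1$ is therefore at most $\eta+o(1)$, and (c) follows. \qed

\section{Untestability} \label{app:untestable}

\begin{proof}[Proof of Theorem \ref{thm:untestable}]
It suffices to approximate $P^T$ in total variation by mixtures of null laws.

(a) Condition $P$ on $\varepsilon<X<1-\varepsilon$, and let
\[
V(x,y)=\varepsilon\sign(x-y)+(1-\varepsilon)\big\{\one{y<\min(x,\varepsilon)}-\one{y>\max(x,1-\varepsilon)}\big\},
\]
which lies in $\cV_\omega$ for $\omega\equiv\varepsilon$. Put $\mu=\E[V(X,Y)|X,S,W]$. With conditional probability $|\mu|/(1+|\mu|)$, redraw $Y$ uniformly from $(1-\varepsilon,1)$ if $\mu>0$ and from $(0,\varepsilon)$ if $\mu<0$. The new law satisfies \eqref{eq:null}. As $\E|\mu|\le\E|V(X,Y)|\to0$, it converges to $P$ as $\varepsilon\to0$.

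(b) Cut $[0,1]$ into $m$ equal intervals. Replace the conditional density of $Y$ by its histogram, delete the interval that contains $X$, and renormalize. Let $p$ be the resulting conditional probability of $Y<X$, and condition on $p\in[1/5,4/5]$. The law $P_m$ so obtained converges to $P$ in total variation.

On the two halves of each interval, let $\sigma(y)$ equal $(1,-1)$ or $(-1,1)$, independently and with equal probability. Multiply the conditional density by $1+\theta\sigma(y)$, where $\theta=-\frac53(2p-1)\in[-1,1]$. The function $V(x,y)=\frac58\sign(x-y)+\frac38\sigma(y)$ is of the required type, and its conditional mean is $\frac58(2p-1)+\frac38\theta=0$. Averaged over $\sigma$, the likelihood ratio to $P_m^T$ equals one whenever $Y_1,\dots,Y_T$ fall into distinct intervals. The probability of this event tends to one as $m\to\infty$.
\end{proof}

\end{document}
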